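\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Rational quartics and the Gauss map]{Regular geometrically rational quartics\\ in characteristic two via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hilario--St\"ohr classification of regular geometrically rational plane quartics in characteristic two. The Gauss map shows that these curves are strange, and the five normal forms then follow from a single equation by linear substitutions.
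\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with fibrations by rational plane quartics in characteristic two. Birationally such a fibration is determined by its generic fibre, which is a regular but non-smooth curve over the function field of the base.

Tate's theorem on genus change \cite{Tat52} leaves few characteristics in which a regular plane curve of small degree can be geometrically rational. For cubics they are $2$ and $3$, and one meets the quasi-elliptic fibrations of Bombieri and Mumford \cite{BM76}. For quartics they are $2$, $3$ and $7$. We refer to Salom\~ao \cite{Sal11} for characteristic $3$ and to St\"ohr \cite{St04} for characteristic $7$. Characteristic $2$ was settled by Hilario and St\"ohr in the two papers \cite{HS23,HS24}. Our purpose is to give a short proof of their result \cite[Theorem~1.1]{HS24}.

\begin{thm}[Hilario--St\"ohr]\label{main}
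Let $K$ be a field of characteristic $2$. Up to isomorphism over $K$, the regular proper non-hyperelliptic geometrically rational curves $C$ with $h^1(\OO_C)=3$ are exactly the following plane quartics, where $a,b,c,d\in K$.
\begin{enumerate}[\upshape (i)]
\item $y^4+az^4+xz^3+bx^2z^2+cx^4=0$,\\ with $c\notin K^2$.
\item $y^4+az^4+bx^2y^2+cx^2z^2+bx^3z+dx^4=0$,\\ with $a\notin K^2$ and $b\neq0$.
\item $by^4+dz^4+y^2z^2+xz^3+(b+b^2c^3)x^2z^2+ax^2y^2+ax^3z+(ab^2c^3+a^2d)x^4=0$,\\ with $a\notin K^2$ and $b,c\neq0$.
\item $y^4+az^4+xz^3+bx^3z+cx^4=0$,\\ with $b\notin K^2$.
\item $y^4+dz^2y^2+(c+a)z^4+dxz^3+bd\,x^2y^2+x^2z^2+bd\,x^3z+b^2cx^4=0$,\\ with $a,b\notin K^2$ and $d\neq0$.
\end{enumerate}
Curves that belong to different items are not isomorphic.
\end{thm}

The original proof rebuilds the function field of $C$ from its Frobenius pullbacks. It uses the main theorem of \cite{HS22}, the normal forms of quasi-elliptic function fields, and a case analysis with the Bedoya--St\"ohr algorithm \cite{BS87}. The plane model appears only at the end. We know of no other proof. Among later works, \cite{HP26} constructs surfaces from the classes (i) and (ii), and \cite{HS25} treats quartics of geometric genus one. Borelli, Moreira and Salom\~ao \cite{BMS25} work directly with plane models, as we do, but they use descent and treat geometric genus one in characteristic three.

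Hilario and St\"ohr read off from their equations that the quartics are \emph{strange}, that is, their tangent lines are concurrent. We prove this first. A degree count on the normalization shows that otherwise the Gauss map would be given by an invertible $3\times3$ matrix, which by Euler's relation would be alternating. No such matrix exists. Strangeness quickly leads to the single equation
\begin{equation}\label{nf}
f=y^4+(\lambda y^2+xz)\,q+r=0,
\end{equation}
where
\[
\lambda\in K,\qquad 0\neq q\in Kx^2+Kz^2,\qquad r\in Kx^4+Kx^2z^2+Kz^4 .
\]
Linear substitutions in $x$ and $z$ then produce the five classes, according to Table~\ref{classes}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
 & $\lambda=0$ & $\lambda\neq0$\\ \hline
$q$ has a zero in $\PP^1(K)$ & (i) & (ii)\\
$q$ has no zero in $\PP^1(K)$ & (iv) & (iii), (v)\\ \hline
\end{tabular}
\medskip
\caption{The five classes in terms of equation \eqref{nf}.}\label{classes}
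\end{table}

The proof uses no result of \cite{BS87,HS22,HS23,HS24}, only textbook facts on curves such as the theorems of Riemann--Roch and L\"uroth. Several of its ideas have precedents. The inseparability of the Gauss map in characteristic two is classical, and so is the alternating matrix, which explains why conics are strange; see \cite{BH91} for strange curves in general. Schr\"oer \cite{Sch08} uses the Jacobian ideal to restrict the geometric singularities of regular schemes. The auxiliary genus one curve in Section~\ref{gauss} is a geometric version of the quasi-elliptic Frobenius pullback used in \cite{HS23,HS24}. Our test for regularity is the easy half of Zariski's mixed Jacobian criterion \cite{Zar47}. We do not revisit the further results of \cite{HS23,HS24}, such as the description of the isomorphisms within each class.

\section{Regular plane quartic curves}

In this section we prove the standard facts that we need. Throughout, $K$ is an arbitrary field of characteristic $2$, with separable and algebraic closures $K^s\subset\ov K$. For a curve $C$ over $K$ we put $\ov C=C\otimes_K\ov K$, and its \emph{genus} is $h^1(\OO_C)$. As in \cite{HS24}, the curve is \emph{geometrically rational} if $\ov C$ is integral and rational, and \emph{hyperelliptic} if $K(C)$ has a quadratic subfield of genus zero.

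By adjunction, a plane quartic $C$ has dualizing sheaf $\omega=\OO_C(1)$, whose sections are the linear forms. In particular it has genus $3$.

\begin{lem}\label{linear}
Let $C\subset\PP^2_K$ be a regular geometrically integral quartic. Let $\gamma:C\to\PP^2_K$ be a morphism whose image is not contained in a line, and suppose that $\deg\gamma^*\OO(1)\leq4$. Then $\gamma$ is the restriction of an element of $\mathrm{PGL}_3(K)$.
\end{lem}

\begin{proof}
The morphism is given by three independent sections of $L=\gamma^*\OO(1)$. By Riemann--Roch, $h^0(\omega\otimes L^{-1})=h^0(L)-\deg L+2\geq1$. Hence $L$ embeds in $\omega$, and the three sections become independent linear forms.
\end{proof}

\begin{cor}\label{canonical}
A regular proper geometrically integral curve $C$ over $K$ is non-hyperelliptic of genus $3$ if and only if it is isomorphic to a plane quartic.
\end{cor}

\begin{proof}
A function field of genus zero is the function field of a conic, and by Lemma~\ref{linear} a quartic has no morphism of degree $2$ onto a conic.

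Conversely, let $C$ be non-hyperelliptic of genus $3$. The moving part of the canonical system defines a morphism $\phi$ onto a plane curve $\Gamma$, with $\deg\Gamma\geq2$ and $\deg\phi\cdot\deg\Gamma\leq4$. As $\phi$ is not a double cover of a conic, it is birational. Therefore
\[
3+\dim_K(\phi_*\OO_C/\OO_\Gamma)=h^1(\OO_\Gamma)\leq3 ,
\]
so $\Gamma$ is a quartic and $\phi$ is an isomorphism.
\end{proof}

\begin{lem}\label{unibranch}
If $C\subset\PP^2_K$ is a regular curve, then $\ov C$ is irreducible. If $\ov C$ is also reduced, then its normalization morphism is injective.
\end{lem}

\begin{proof}
The plane curve $C^s=C\otimes_KK^s$ is regular. It is irreducible, because two components would meet. Since $\ov K|K^s$ is purely inseparable, $\ov C\to C^s$ is a homeomorphism. If $\ov C$ is reduced, its function field is purely inseparable over that of $C^s$. So the valuation at each closed point of $C^s$ has only one extension.
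\end{proof}

If $\delta$ is a derivation of $K$ and $f$ is a polynomial over $K$, we write $f^\delta$ for the polynomial obtained by applying $\delta$ to the coefficients of $f$.

\begin{lem}\label{regular}
Let $C=V(f)\subset\PP^2_K$ be a plane curve.
\begin{enumerate}[\upshape (a)]
\item If $f\in(u_1,u_2)^2$ for non-constant forms $u_1,u_2$ over $K$, then $C$ is not regular.
\item If $P\in C(\ov K)$ and $f^\delta(P)\neq0$ for some derivation $\delta$ of $K$, then $C$ is regular at the closed point below $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mm$ be the maximal ideal of the local ring of $\PP^2_K$ at a closed point of $C$, and dehomogenize in a standard chart. Then $C$ is regular at this point if and only if $f\notin\mm^2$. For (a), take a common zero of $u_1$ and $u_2$. For (b), note that $u\mapsto u^\delta$ extends to a derivation of the local ring, and so maps $\mm^2$ into $\mm$.
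\end{proof}

\section{The Gauss map and a common normal form}\label{gauss}

In this section we obtain equation \eqref{nf}. The key step is the strangeness of our quartics.

\begin{prop}\label{strange}
Let $C=V(f)\subset\PP^2_K$ be a regular geometrically rational quartic. Then the partial derivatives $f_x,f_y,f_z$ are linearly dependent over $K$.
\end{prop}

\begin{proof}
The normalization $\nu:\PP^1_{\ov K}\to\ov C\subset\PP^2_{\ov K}$ is injective by Lemma~\ref{unibranch}. It is not a closed immersion, since $\ov C$ has genus $3$. Hence its differential vanishes at some point, which we take to be $t=\infty$. Represent $\nu$ by
\[
v(t)=v_0+v_1t+v_2t^2+v_3t^3+v_4t^4,\qquad v_i\in\ov K^3 .
\]
The condition at infinity says that the cross product $v_4\times v_3$ is zero. In characteristic $2$ we have $v'=v_1+v_3t^2$, and therefore
\[
v\times v'=(v_0+v_2t^2+v_4t^4)\times(v_1+v_3t^2)
\]
has degree at most $4$ in $t$. This vector is non-zero, because $\nu$ is birational onto its image. By Euler's relation and the chain rule, the gradient $\nabla f(v)$ is orthogonal to $v$ and to $v'$, so it is a multiple of $v\times v'$.

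Suppose that $f_x,f_y,f_z$ are linearly independent. Being cubic forms, they remain independent on $C$. Because $C$ is regular, the Gauss map $(f_x:f_y:f_z)$ extends to a morphism $\gamma:C\to\PP^2_K$, and its image is not contained in a line. The degree of $\gamma^*\OO(1)$ can be computed on the normalization of $\ov C$. There the map is given by $v\times v'$, so the degree is at most $4$.

By Lemma~\ref{linear}, $\gamma(X)=MX$ for some $M\in\mathrm{GL}_3(K)$, where $X=(x,y,z)^T$. By Euler's relation the quadratic form $X^TMX$ vanishes on the quartic $C$, hence it is zero. Thus $M$ is alternating. But an alternating $3\times3$ matrix has determinant zero, a contradiction.
\end{proof}

Consider now a geometrically integral quartic $C$ with an equation
\begin{equation}\label{even}
f=y^4+gy^2+h,\qquad g=\sum_{i=0}^2g_ix^{2-i}z^i,\qquad h=\sum_{i=0}^4h_ix^{4-i}z^i .
\end{equation}
Let $\pi:D\to\PP^1_{\ov K}$ be the double cover defined by $w^2+gw+h=0$. The curve $D$ is integral, since a factorization of its equation would give one of $f$. It has genus $1$, since $\pi_*\OO_D=\OO\oplus\OO(-2)$. Setting $w=y^2$ defines a bijective morphism $\ov C\to D$, and
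\[
\ov K(\ov C)^2\subset\ov K(D)\subset\ov K(\ov C).
\]
By L\"uroth's theorem, $\ov C$ is rational if and only if $D$ is rational. As $D$ has genus $1$, we conclude that
\begin{equation}\label{crit}
C\text{ is geometrically rational}\iff D\text{ is singular}.
\end{equation}
In the chart $x=1$, the equation $\varphi=w^2+g(1,z)w+h(1,z)$ of $D$ has derivatives
\begin{equation}\label{partials}
\varphi_w=g(1,z),\qquad\varphi_z=g_1w+h_1+h_3z^2,\qquad\varphi_{zw}=g_1 .
\end{equation}
Any given point of $D$ lies in this chart, after exchanging $x$ and $z$ if necessary.

\begin{thm}\label{normalform}
A regular quartic $C\subset\PP^2_K$ is geometrically rational if and only if it has an equation of the form \eqref{nf} in suitable coordinates over $K$.
\end{thm}

\begin{proof}
Let $C=V(f)$ be geometrically rational. By Proposition~\ref{strange} we can choose coordinates such that $f_y=0$, that is, only even powers of $y$ occur in $f$. The monomial $y^4$ does occur, since $f\notin(x,z)^2$ by Lemma~\ref{regular}(a). So we may assume that $f$ has the form \eqref{even}. By \eqref{crit} the curve $D$ has a singular point, say in the chart $x=1$.

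If $g_1\neq0$, then by \eqref{partials} the tangent cone at this point consists of two distinct lines. The point is then a node, with two preimages in the normalization of $D$. This is impossible, because $\PP^1_{\ov K}\to\ov C\to D$ is bijective by Lemma~\ref{unibranch} and factors through that normalization.

Thus $g_1=0$. By \eqref{partials} the forms $g=g_0x^2+g_2z^2$ and $q:=h_1x^2+h_3z^2$ have a common zero, so they are linearly dependent. Moreover $q\neq0$, since otherwise $f$ would be a square over $\ov K$. Hence $g=\lambda q$ for some $\lambda\in K$, and we have \eqref{nf} with $r=h_0x^4+h_2x^2z^2+h_4z^4$.

Conversely, let $C$ be regular and given by \eqref{nf}. Then
\begin{equation}\label{grad}
\nabla f=q\cdot(z,0,x).
\end{equation}
By Lemma~\ref{unibranch}, $f$ is a power of an irreducible form over $\ov K$. The exponent divides $4$, and it is odd because $\nabla f\neq0$. So $\ov C$ is integral. By \eqref{partials} the curve $D$ is singular above the zero of $q$, and we conclude by \eqref{crit}.
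\end{proof}

\section{The five classes of quartics}

We now prove Theorem~\ref{main}. By Corollary~\ref{canonical} and Theorem~\ref{normalform}, the curves to be classified are the regular quartics of the form \eqref{nf}. The theorem is therefore a consequence of the three propositions below.

Put $N=y^2+xz$, and $s_a=z^2+ax^2$ for $a\in K$. The left-hand sides of the five equations can be regrouped as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{rl@{\qquad}l@{\quad}l}
\text{(i)}& y^4+xz^3+az^4+bx^2z^2+cx^4, & \lambda=0, & q=z^2;\\
\text{(ii)}& y^4+bx^2N+az^4+cx^2z^2+dx^4, & \lambda=1, & q=bx^2;\\
\text{(iii)}& bN^2+Ns_a+d\,s_a^2+b^2c^3x^2s_a, & \lambda=1, & q=s_a/b;\\
\text{(iv)}& y^4+xz\,s_b+az^4+cx^4, & \lambda=0, & q=s_b;\\
\text{(v)}& N^2+d\,Ns_b+c\,s_b^2+az^4, & \lambda=1, & q=d\,s_b.
\end{array}
\]
In each case let $f$ be the displayed form, divided by $b$ in case (iii). Then $f$ has the shape \eqref{nf}, with the indicated $\lambda$ and $q$.

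\begin{prop}
Every regular quartic of the form \eqref{nf} is isomorphic to one of the quartics in Theorem~\ref{main}.
\end{prop}

\begin{proof}
An invertible linear substitution in $x,z$ preserves the space $Kx^2+Kz^2$, and modulo this space it multiplies $xz$ by its determinant. Hence it preserves the shape \eqref{nf}, as well as the vanishing or non-vanishing of $\lambda$.

\emph{Assume first that $q$ has a zero in $\PP^1(K)$.} If $\lambda=0$, we move this zero so that $q=\beta z^2$. Replacing $x$ with $x/\beta$ gives equation (i). Here $c\notin K^2$ by Lemma~\ref{regular}(a), because $c=e^2$ implies $f\in(y^2+ex^2,z)^2$.

If $\lambda\neq0$, we arrange instead that $q=\beta x^2$. Replacing $z$ with $\lambda z$ gives equation (ii), with $b=\beta\lambda\neq0$. Here $a\notin K^2$, because $a=e^2$ implies $f\in(y^2+ez^2,x)^2$.

\emph{Assume now that $q$ has no zero in $\PP^1(K)$}, that is, $q=\beta s_b$ with $\beta\neq0$ and $b\notin K^2$. For $\tau\in K$, the substitution $z\mapsto z+\tau x$ keeps $\lambda$ and $\beta$, replaces $b$ with the non-square $b+\tau^2$, and adds $\beta\tau$ to the coefficient of $x^2z^2$. So this coefficient can be given any value.

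If $\lambda=0$, we replace $x$ with $x/\beta$ to get $\beta=1$, and then make the coefficient of $x^2z^2$ equal to $0$. This gives (iv).

If $\lambda\neq0$, we replace $x$ with $\lambda x$ to get $\lambda=1$, and then make the coefficient of $x^2z^2$ equal to $1$. Since $s_b^2$ and $z^4$ span $Kx^4+Kz^4$, we obtain
\[
f=N^2+d\,Ns_b+c\,s_b^2+az^4,\qquad d\neq0,\quad b\notin K^2 .
\]
If $a\notin K^2$, this is (v). The case $a=0$ is excluded, as then $f\in(N,s_b)^2$. There remains the case $a=e^2$ with $e\in K^*$. Putting $N'=N+ez^2$, we have
\[
f=N'^2+d\,N's_b+c\,s_b^2+de\,z^2s_b .
\]
Let $\mu=bd/e$, and take as new coordinates $x'=z/\mu$ and $z'=\mu(x+ez)$. Then $N'=y^2+x'z'$ and $d\,s_b=s'/b'$, where
\[
s'=z'^2+a'x'^2,\qquad a'=\mu^4(b^{-1}+e^2)\notin K^2,\qquad b'=\mu/e\neq0 .
\]
Therefore
\[
b'f=b'N'^2+N's'+\frac{c}{b'd^2}\,s'^2+b'^2e^3\,x'^2s' ,
\]
which is of type (iii).
\end{proof}

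\begin{prop}
All the quartics in Theorem~\ref{main} are regular.
\end{prop}

\begin{proof}
As $(0:1:0)$ does not lie on the curve, \eqref{grad} shows that the curve is smooth outside the locus $f=q=0$. This locus is a single geometric point $P$. Every element of $K\setminus K^2$ belongs to a $2$-basis of $K$, so some derivation $\delta:K\to K$ sends it to $1$ (see \cite[\S26]{Mat86}). We choose $\delta$ as indicated below and compute $f^\delta(P)$ from the regrouped equations, using $N(P)=0$ in case (iii) and $N(P)=a^{1/2}b$ in case (v).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
 & P & \delta & f^\delta(P)\\ \hline
\text{(i)} & (1,\,c^{1/4},\,0) & \delta c=1 & 1\\
\text{(ii)} & (0,\,a^{1/4},\,1) & \delta a=1 & 1\\
\text{(iii)} & (1,\,a^{1/4},\,a^{1/2}) & \delta a=1 & bc^3\\
\text{(iv)} & (1,\,(ab^2+c)^{1/4},\,b^{1/2}) & \delta b=1 & b^{1/2}+b^2\,\delta a+\delta c\\
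\text{(v)} & (1,\,(ab^2+b)^{1/4},\,b^{1/2}) & \delta b=1 & bd\,a^{1/2}+b^2\,\delta a\\ \hline
\end{array}
\]
All five values are non-zero, the last two because they do not lie in $K$. Lemma~\ref{regular}(b) completes the proof.
\end{proof}

\begin{prop}
Quartics from different items of Theorem~\ref{main} are not isomorphic.
\end{prop}

\begin{proof}
Suppose that two forms $f$ and $f'$ from the list, with data $\lambda,q$ and $\lambda',q'$, define isomorphic curves. By Lemma~\ref{linear} there is $\sigma\in\mathrm{GL}_3(K)$ such that $f'\circ\sigma\in K^*f$. By \eqref{grad}, the only direction in which the derivative of $f$, or of $f'$, vanishes identically is $(0,1,0)$. So we can scale $\sigma$ to fix this vector. Then $\sigma$ acts linearly on $x,z$ and adds to $y$ a linear form in $x,z$. Comparing the coefficients of $y^4$, the coefficients of $y^2$, and the greatest common divisors of the partial derivatives, we get
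\[
f'\circ\sigma=f,\qquad\lambda'\,(q'\circ\sigma)=\lambda q,\qquad q'\circ\sigma\in K^*q .
\]
Hence $f$ and $f'$ occupy the same position in Table~\ref{classes}.

It remains to exclude that $f'$ is of type (iii) and $f$ of type (v). In this case $\lambda=\lambda'=1$, so $q'\circ\sigma=q$. By \eqref{grad} we have $\nabla f=q\,\nabla N$ and $\nabla f'=q'\,\nabla N$, and the chain rule gives $\nabla(N\circ\sigma)=\nabla N$. Thus $m=N+N\circ\sigma$ lies in $Kx^2+Ky^2+Kz^2$. Let $a,b$ be the parameters of $f$. The regrouped equations show that
\[
N^2+az^4\equiv f=f'\circ\sigma\equiv(N\circ\sigma)^2\pmod q ,
\]
so $q$ divides $m^2+az^4$. At the point $(1,0,b^{1/2})$ the form $q$ vanishes and $m$ takes a value in $K$. Hence $ab^2\in K^2$, which contradicts $a\notin K^2$.
\end{proof}

\begin{thebibliography}{BMS25}

\bibitem[BH91]{BH91} V.~Bayer and A.~Hefez, \emph{Strange curves}, Comm. Algebra \textbf{19} (1991), 3041--3059.

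\bibitem[BS87]{BS87} H.~Bedoya and K.-O.~St\"ohr, \emph{An algorithm to calculate discrete invariants of singular primes in function fields}, J. Number Theory \textbf{27} (1987), 310--323.

\bibitem[BM76]{BM76} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. \textbf{35} (1976), 197--232.

\bibitem[BMS25]{BMS25} G.~Borelli, C.~D.~D.~Moreira and R.~Salom\~ao, \emph{Non-smooth regular curves via a descent approach}, arXiv:2501.17353.

\bibitem[HP26]{HP26} C.~Hilario and Q.~Posva, \emph{Fibered surfaces associated to some regular non-smooth curves in characteristic $2$}, arXiv:2612.30846.

\bibitem[HS22]{HS22} C.~Hilario and K.-O.~St\"ohr, \emph{On regular but non-smooth integral curves}, J. Algebra \textbf{661} (2025), 278--300; arXiv:2211.16962.

\bibitem[HS23]{HS23} C.~Hilario and K.-O.~St\"ohr, \emph{Fibrations by plane quartic curves with a canonical moving singularity}, arXiv:2306.08579.

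\bibitem[HS24]{HS24} C.~Hilario and K.-O.~St\"ohr, \emph{Fibrations by plane projective rational quartic curves in characteristic two}, arXiv:2409.05464.

\bibitem[HS25]{HS25} C.~Hilario and K.-O.~St\"ohr, \emph{A class of geometrically elliptic fibrations by plane projective quartic curves}, arXiv:2510.24862.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Sal11]{Sal11} R.~Salom\~ao, \emph{Fibrations by nonsmooth genus three curves in characteristic three}, J. Pure Appl. Algebra \textbf{215} (2011), 1967--1979.

\bibitem[Sch08]{Sch08} S.~Schr\"oer, \emph{Singularities appearing on generic fibers of morphisms between smooth schemes}, Michigan Math. J. \textbf{56} (2008), 55--76.

\bibitem[St04]{St04} K.-O.~St\"ohr, \emph{On Bertini's theorem in characteristic $p$ for families of canonical curves in $\PP^{(p-3)/2}$}, Proc. London Math. Soc. (3) \textbf{89} (2004), 291--316.

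\bibitem[Tat52]{Tat52} J.~Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\bibitem[Zar47]{Zar47} O.~Zariski, \emph{The concept of a simple point of an abstract algebraic variety}, Trans. Amer. Math. Soc. \textbf{62} (1947), 1--52.

\end{thebibliography}

\end{document}
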